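\documentclass[pra,amsmath,amssymb]{revtex4}
\begin{document}

\title{Protected Rabi oscillation induced by interactions of the lowest
possible order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many qubits must interact at once if a static Hamiltonian
is to induce a logical Rabi oscillation that is exactly protected against
$t$ arbitrary single-qubit errors occurring at arbitrary times. The answer
is $3t+1$. In particular, four-body Ising interactions among ten qubits
protect against one error, although five-body interactions have been
regarded as necessary. No correction is needed during the oscillation.
Conversely, no fixed error-correction sequence achieves this with $3t$-body
interactions whose strength is left free. The optimal logical error of a
$k$-body Hamiltonian is therefore of order $\epsilon^{\lceil k/3\rceil}$ in
the noise rate $\epsilon$. We also show that $(3+\delta)t$-body interactions
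suffice with only $O(t)$ qubits, for any fixed $\delta>0$.
\end{abstract}
\maketitle

\section{Introduction}

Quantum error correction (QEC) protects a stored state against errors on a
few physical qubits \cite{Shor,CSS,KL}. Protecting a state that is being
driven by a Hamiltonian is harder. An error that occurs between two rounds
of QEC changes the subsequent motion, and the syndrome does not tell us when
it occurred.

Kokubun and Shimizu \cite{KS} studied this problem for the Rabi oscillation.
They induced it in the nine-qubit Shor code by a three-body Ising
interaction, accompanied by two-body ones. Their oscillation is recovered at
discrete times, and bit-flip errors must be corrected many times in between.
For any fixed number of these intermediate corrections, an error of first
order in the noise rate remains. The same timing problem is known in
error-corrected metrology \cite{Kessler,Shettell}. It disappears when QEC is
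infinitely fast, and three-body interactions are then enough for
single-qubit noise \cite{Zhou,Antu}.

Vy, Wang and Jacobs \cite{VWJ} removed the timing problem by using an
\emph{error-transparent} Hamiltonian, which acts in the same way in the code
space and in every error space. This idea has since been developed for
superconducting qubits, bosonic codes and code switching
\cite{Kapit,YMa,WMa,Wetherbee,Bradshaw}. Its cost is the order of the
interactions. Reference~\cite{VWJ} concluded that five-body interactions are
necessary for transparency to all single-qubit errors, and that an $n$-qubit
code needs $n$-body interactions. For $t$ errors this would mean at least
$(6t-1)$-body interactions, because every qubit code correcting $t$ errors
has $n\ge 6t-1$ \cite{Rains}. The argument of Ref.~\cite{VWJ}, however,
takes the whole Hamiltonian to act on one small set of qubits. It does not
cover sums of terms that act on different, overlapping sets.

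In this paper we show that such sums do better, and we find the exact limit:
\emph{$(3t+1)$-body interactions are necessary and sufficient for protecting
the logical Rabi oscillation against $t$ errors.} Sufficiency is shown by
explicit Ising Hamiltonians on Calderbank-Shor-Steane (CSS) codes, for which
a single round of ordinary QEC, at any time, is enough. Necessity is shown
for all codes, and for all protocols with finitely many control operations
that do not depend on the strength of the drive. We also give codes with
$O(t)$ qubits that come arbitrarily close to the optimal order. As in
Refs.~\cite{KS,VWJ}, the QEC operations themselves are assumed to be ideal.

\section{Four-body Hamiltonian for logical Rabi oscillation}
\label{sec:ten}

The weight of a Pauli operator is the number of qubits on which it acts
nontrivially. An operator is \emph{$k$-body} if all terms of its Pauli
expansion have weight at most $k$. We take $\hbar=1$ and $t\geq 1$, and we
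call a multiple of the identity a \emph{scalar}.

Let $V$ be the isometry that encodes a logical system into $n$ qubits, and
let $h$ be a Hermitian operator on the logical system. We say that a
Hermitian operator $G$ is \emph{$t$-transparent} if the code has distance at
least $2t+1$ and
\begin{equation}
G\,E\,V=E\,V\,h
\quad\mbox{for every Pauli operator $E$ of weight $\le t$}.
\label{eq:transparent}
\end{equation}
This is the condition of Ref.~\cite{VWJ}, written for $t$ errors. The
Hamiltonian $-\omega G$ induces the logical evolution $e^{i\omega hT}$ in
time $T$. The Rabi oscillation is the case $h=X$, which we assume in all
constructions.

We describe a CSS code as follows. Let $u=(u_1,u_2,\dots)$ be binary
variables. To each qubit $v$ we assign a linear form $\ell_v(u)$ modulo 2,
and we write $\ell(u)$ for the resulting bit string. Let $\lambda(u)$ be a
nonzero form in the span of the $\ell_v$'s. The encoded eigenstates of $X$
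are
\begin{equation}
|+_L\rangle\propto\sum_{u:\,\lambda(u)=0}|\ell(u)\rangle,
\qquad
|-_L\rangle\propto\sum_{u:\,\lambda(u)=1}|\ell(u)\rangle .
\end{equation}
We call a set $S$ of qubits a \emph{representative} if
$\sum_{v\in S}\ell_v=\lambda$. These are exactly the sets for which
$Z_S\equiv\prod_{v\in S}Z_v$ acts as the logical $X$. Consider a real linear
combination of such operators,
\begin{equation}
G=\sum_S c_SZ_S .
\label{eq:G}
\end{equation}
If the qubits in a set $F$ are flipped in the string $\ell(u)$, the result
is an eigenstate of $G$ with eigenvalue $(-1)^{\lambda(u)}f(F)$, where
\begin{equation}
f(F)\equiv\sum_S c_S(-1)^{|S\cap F|}.
\end{equation}

This $G$ is $t$-transparent under the following two conditions.
\begin{itemize}
\item[(A)] Every representative has at least $2t+1$ elements.
\item[(B)] $f(F)=1$ whenever $|F|\le t$.
\end{itemize}
Indeed, $G$ commutes with phase errors, so (B) gives
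Eq.~(\ref{eq:transparent}). Condition (A) says that logical operators of
$Z$ type have weight at least $2t+1$. Those of $X$ type flip the support of
a string $\ell(u)$ with $\lambda(u)=1$. If this support had at most $2t$
elements, some string would be within $t$ flips of both $\ell(0)$ and
$\ell(u)$. By (B), it would have both eigenvalues $+1$ and $-1$, which is
impossible. Hence the distance is at least $2t+1$.

We now give the example for $t=1$. Take five variables $u_i$, with $i$
understood modulo 5, and $\lambda=u_1+\dots+u_5$. Five qubits carry the
forms $u_i$, and we denote their $Z$ operators by $A_i$. Five more carry
$u_i+u_{i+1}$, and we denote their $Z$ operators by $B_i$. Let
\begin{equation}
G=\frac1{10}\sum_{i=1}^5\Bigl(
8A_iB_{i+1}B_{i+3}
-A_iA_{i+1}A_{i+2}B_{i+3}
-5A_iB_iB_{i+2}B_{i+4}\Bigr).
\label{eq:ten}
\end{equation}
In each of the fifteen terms the forms add up to $\lambda$. A qubit carries
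at most two of the five variables, so (A) holds. For (B), we have
$f(\emptyset)=5(8-1-5)/10=1$. A qubit of type $A$ appears in $1$, $3$ and
$1$ terms of the three kinds, and a qubit of type $B$ appears in $2$, $1$
and $3$. Therefore
\begin{equation}
f(\{A_i\})=1-\tfrac15(8-3-5)=1,\qquad
f(\{B_i\})=1-\tfrac15(16-1-15)=1 .
\end{equation}
Thus the four-body operator (\ref{eq:ten}) is transparent to all
single-qubit errors. A bit flip reverses some three-body terms and some
four-body terms, and the two changes cancel.

\section{Effects of noise and error correction}
\label{sec:noise}

We use the depolarizing noise of Ref.~\cite{KS},
\begin{equation}
\frac{d\rho}{ds}=-i[H,\rho]
+\frac{\epsilon}{3}\sum_{v=1}^n\sum_{\alpha=1}^3
\bigl(\sigma_\alpha^{(v)}\rho\,\sigma_\alpha^{(v)}-\rho\bigr).
\label{eq:noise}
\end{equation}
Its solution is an average over \emph{histories}. In a history, the
evolution by $H$ is interrupted by single-qubit Pauli errors. Their number
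in time $T$ is Poisson distributed with mean $n\epsilon T$, and their times,
places and types are uniformly random. We measure the logical error by the
entanglement infidelity $I(\epsilon)$ of the decoded channel with respect to
$e^{i\omega hT}$.

Let $G$ be $t$-transparent, and take
\begin{equation}
H=H_S-\omega G .
\end{equation}
For a stabilizer code, $H_S$ may be any real combination of elements of the
stabilizer. For other codes we put $H_S=0$. Since each element of the
stabilizer commutes or anticommutes with a Pauli operator $E$, we have
$H_SEV=\gamma_EEV$ with $\gamma_E$ real. If $E$ has weight at most $t$,
Eq.~(\ref{eq:transparent}) then gives
\begin{equation}
e^{-iHs}EV=e^{-i\gamma_Es}\,EV\,e^{i\omega hs}.
\end{equation}
We apply this between successive errors. A history with at most $t$ errors
takes $V$ to $EVe^{i\omega hT}$, apart from a phase, where $E$ is the
product of the errors. Ordinary QEC at time $T$ removes $E$. Hence $I$ is at
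most the probability of more than $t$ errors, and
\begin{equation}
I(\epsilon)\le\frac{(n\epsilon T)^{t+1}}{(t+1)!}
\qquad\mbox{for all $\omega$ and $T$}.
\label{eq:upper}
\end{equation}
If QEC is repeated with intervals $\tau_1,\tau_2,\dots$, the same argument
gives $I\le\sum_j(n\epsilon\tau_j)^{t+1}/(t+1)!$.

For the ten-qubit Hamiltonian, Eq.~(\ref{eq:upper}) reads
$I\le50(\epsilon T)^2$. There is no term of first order in $\epsilon$, no
restriction to discrete times, and no assumption that the rotation angle
between corrections is small.

\section{Necessity of $(3t+1)$-body interactions}
\label{sec:lower}

One might hope to lower the order of the interactions by a better code or a
more elaborate error-correction sequence. We now show that this is
impossible. We allow the following general \emph{protocol}.

The system consists of $n$ noisy qubits and a noiseless ancilla of any
finite dimension. It evolves by Eq.~(\ref{eq:noise}) during finitely many
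periods, of lengths $\tau_1,\dots,\tau_r$ and total length $T$, with
\begin{equation}
H=H_\omega\equiv H_0-\omega G,\qquad [H_0,G]=0 .
\end{equation}
Here $G$ is a $k$-body operator on the noisy qubits. The background $H_0$
may vanish, and its order is unrestricted. Arbitrary quantum channels are
applied before, between and after the periods. The first one encodes and the
last one decodes. Measurements with feedback are included among these
channels. Neither the channels, nor the $\tau_j$'s, nor $H_0$ depend on
$\omega$ or $\epsilon$. The scheme of Ref.~\cite{KS}, with a fixed number of
intermediate corrections, is such a protocol: $G=Z_1Z_4Z_7$, and $H_0$
consists of the two-body terms.

Our claim is the following. \emph{If $h$ is not a scalar and
$I(\epsilon)=o(\epsilon^t)$ for all $\omega$ in some open interval, then
$k\ge3t+1$.}

Let $I_m\ge0$ be the infidelity averaged over histories with $m$ errors. It
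does not depend on $\epsilon$, and
\begin{equation}
I(\epsilon)=\sum_{m\ge0}e^{-n\epsilon T}\frac{(n\epsilon T)^m}{m!}I_m .
\label{eq:poisson}
\end{equation}
The hypothesis thus means $I_0=\dots=I_t=0$. The infidelity of a history is
continuous in the times of the errors within a period. We may therefore let
these times coincide. It follows that the protocol implements
$e^{i\omega hT}$ exactly when any Pauli operator $E$ of weight at most $t$
acts at any time $s$ of any period $j$.

We replace each channel by an isometry, keeping its environment. Let
$M_j(\omega)$ be the isometry from the input to the beginning of period $j$.
Let $L_j(\omega)$ be the isometry from there to the output. Both are taken
without errors. The above history is then described by
\begin{equation}
K(s,\omega)=L_j(\omega)\,e^{iH_\omega s}Ee^{-iH_\omega s}\,M_j(\omega).
\end{equation}
Let $\mathcal P$ be the linear space of maps of the form
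$|\psi\rangle\mapsto|\psi\rangle\otimes|\eta\rangle$, where $|\eta\rangle$
is any vector of the environments. Note that $K_1^\dagger K_2$ is a scalar
for all $K_1,K_2\in\mathcal P$. Exact implementation means
\begin{equation}
e^{-i\omega hT}K(s,\omega)\in\mathcal P .
\label{eq:inP}
\end{equation}
This is a set of linear conditions on an analytic function of $(s,\omega)$,
and it holds on an open set. Hence it holds for \emph{all} real $s$ and
$\omega$. We draw three consequences, writing $M_j=M_j(0)$ and $L_j=L_j(0)$.

First, $s=\omega=0$ gives $L_jEM_j\in\mathcal P$. Thus
$M_j^\dagger E'EM_j$ is a scalar for any two Pauli operators $E,E'$ of
weight at most $t$. That is,
\begin{equation}
M_j^\dagger PM_j\mbox{ is a scalar for every Pauli operator $P$ of weight
$\le2t$}.
\label{eq:c1}
\end{equation}

Second, since $H_0$ has finitely many eigenvalues, there is a sequence
$s_m\to\infty$ with $e^{iH_0s_m}\to1$. Put $s=s_m$ and $\omega=\theta/s_m$
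in Eq.~(\ref{eq:inP}), with $\theta$ fixed. Using $[H_0,G]=0$, we obtain in
the limit $L_je^{-i\theta G}Ee^{i\theta G}M_j\in\mathcal P$. The derivative
at $\theta=0$ gives $L_j(GE-EG)M_j\in\mathcal P$. Multiplying by
$(L_jEM_j)^\dagger$ from the left, we find that
\begin{equation}
M_j^\dagger(EGE-G)M_j\mbox{ is a scalar for every Pauli operator $E$ of
weight $\le t$}.
\label{eq:c2}
\end{equation}

Third, take $E=1$. At $\omega=0$ we have $K=L_jM_j$ for every $j$, and
$\partial_\omega K=i\sum_j\tau_jL_jGM_j$. We differentiate
Eq.~(\ref{eq:inP}) at $\omega=0$ and multiply by $K^\dagger$. This shows
that
\begin{equation}
Th-\sum_j\tau_jM_j^\dagger GM_j\mbox{ is a scalar}.
\label{eq:c3}
\end{equation}

Now let $G_w$ be the part of $G$ of weight $w$, and let $h_w$ be the
traceless part of $M_j^\dagger G_wM_j$ for a given $j$. By
Eq.~(\ref{eq:c1}), $h_w=0$ for $w\le2t$. As shown in
Appendix~\ref{app:sum}, Eq.~(\ref{eq:c2}) implies the sum rule
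\begin{equation}
\sum_wp(w)\,h_w=p(0)\sum_wh_w
\quad\mbox{for every polynomial $p$ of degree $\le t$}.
\label{eq:sum}
\end{equation}
Suppose that $k\le3t$, and take $p(w)=\prod_{i=2t+1}^{3t}(w-i)$. The
left-hand side vanishes, whereas $p(0)\ne0$. Hence $\sum_wh_w=0$, and
$M_j^\dagger GM_j$ is a scalar for every $j$. By Eq.~(\ref{eq:c3}), $h$ is
then a scalar. This proves the claim.

The sum $I_0+\dots+I_t$ is analytic in $\omega$, and we have just shown that
it does not vanish identically when $k\le3t$. Taking $t=\lceil k/3\rceil$ in
Eq.~(\ref{eq:poisson}), we conclude that, except at isolated values of
$\omega$, there is a constant $c>0$ such that
\begin{equation}
I(\epsilon)\ge c\,\epsilon^{\lceil k/3\rceil}
\quad\mbox{for all sufficiently small $\epsilon$}.
\label{eq:lower}
\end{equation}
In particular, the first-order error in Ref.~\cite{KS} is unavoidable for
any protocol with a three-body drive. Its coefficient can be reduced by
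adding more corrections, but it cannot be made zero.

\section{Derivation of the $(3t+1)$-body Hamiltonian}
\label{sec:css}

We next show that \emph{for every $t$ there is a CSS code with a
$t$-transparent $(3t+1)$-body Ising operator.} We build it in stages
$j=0,1,\dots,t$. After stage $j$ we shall have an operator $G^{(j)}$ of the
form (\ref{eq:G}), with function $f_j$, such that
\begin{itemize}
\item[(i)] every representative has at least $2t+1$ elements;
\item[(ii)] $G^{(j)}$ is $(2t+1+j)$-body;
\item[(iii)] $f_j(F)=1$ whenever $|F|\le j$.
\end{itemize}
For $j=t$ these are conditions (A) and (B), with $k=3t+1$.

At stage 0 we take $2t+1$ qubits with forms $u_1,\dots,u_{2t+1}$. We let
$\lambda$ be their sum and $G^{(0)}=Z_1\cdots Z_{2t+1}$. Clearly (i)--(iii)
hold.

At stage $j\ge1$, we call the existing qubits \emph{old}. For each set $Q$
of $j$ old qubits with $f_{j-1}(Q)\ne1$, we add the following qubits. The
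new qubits and new variables are different for different $Q$.
\begin{enumerate}
\item For each $v\in Q$ we add two qubits $v^0$ and $v^1$. Their forms are
$a_v$ and $a_v+\ell_v$, where $a_v$ is a new variable.
\item For each $\sigma\in\{0,1\}^Q$ we add a block $C_\sigma$ of $2t+1-j$
qubits. All but the last carry new variables of their own. The form of the
last is chosen so that
\begin{equation}
S_\sigma\equiv C_\sigma\cup\{v^{\sigma_v}:v\in Q\}
\end{equation}
is a representative.
\end{enumerate}
The forms of $v,v^0,v^1$ add up to zero, so $Z_vZ_{v^0}Z_{v^1}$ belongs to
the stabilizer. We define
\begin{equation}
\Lambda_Q\equiv\frac1{2^j}\sum_\sigma Z_{S_\sigma}
\prod_{v\in Q}\frac{1-Z_vZ_{v^0}Z_{v^1}}{2},
\qquad
G^{(j)}\equiv G^{(j-1)}+\sum_Q\bigl[1-f_{j-1}(Q)\bigr]\Lambda_Q .
\label{eq:stage}
\end{equation}
Each term is a representative multiplied by elements of the stabilizer, so
$G^{(j)}$ has the form (\ref{eq:G}).

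To verify (ii), we use
\begin{equation}
Z_{v^{\sigma_v}}\bigl(1-Z_vZ_{v^0}Z_{v^1}\bigr)
=Z_{v^{\sigma_v}}-Z_vZ_{v^{1-\sigma_v}} .
\end{equation}
It shows that each term of $\Lambda_Q$ has weight at most
$(2t+1-j)+2j=2t+1+j$. Thus each stage raises the order by only one.

To verify (iii), let a set $F$ with $|F|\le j$ be flipped. The product over
$v$ in $\Lambda_Q$ vanishes unless $F$ meets each of the $j$ disjoint
triples $\{v,v^0,v^1\}$. In that case $F$ consists of exactly one qubit from
each triple, and the product equals 1. If $F$ contains some $v^0$ or $v^1$,
the two values of $\sigma_v$ contribute with opposite signs and cancel.
Otherwise $F=Q$, and no $S_\sigma$ is affected. Hence the function $f$
belonging to $\Lambda_Q$ is $1$ for $F=Q$, and is $0$ for all other $F$ with
$|F|\le j$. Now, if $F$ contains fewer than $j$ old qubits, $G^{(j-1)}$
contributes $1$ by the previous stage, and no $\Lambda_Q$ contributes. If
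$F$ consists of $j$ old qubits, the total is
$f_{j-1}(F)+[1-f_{j-1}(F)]=1$.

To verify (i), suppose that a representative $S$ has at most $2t$ elements.
All new variables must cancel in $\sum_{v\in S}\ell_v$. Each variable
introduced for a block occurs only in its own qubit and in the last qubit of
that block. Hence $S$ contains each block either entirely or not at all. A
block has at least $t+1$ qubits, so $S$ contains at most one block.

If $S$ contains one block, belonging to $Q$, the forms of that block add up
to an expression containing $a_v$ for every $v\in Q$. To cancel it, $S$ must
contain $v^0$ or $v^1$. Then $|S|\ge(2t+1-j)+j$, a contradiction. If $S$
contains no block, it contains both or neither of each pair $v^0,v^1$. We
replace each such pair by $v$, and delete repeated qubits in pairs. This
gives a representative of at most $2t$ old qubits, which contradicts the
previous stage. The construction is complete.

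We can also bound its size. Let $\nu_j$ be the number of terms of $G^{(j)}$,
counted before any cancellation. If $Q$ lies in no term of $G^{(j-1)}$, then
$\sum_{F\subseteq Q}(-1)^{|F|}f_{j-1}(F)=0$. Since $f_{j-1}=1$ on the proper
subsets of $Q$, this gives $f_{j-1}(Q)=1$. Hence at most $2^{3t}\nu_{j-1}$
sets $Q$ are used, and each adds $4^j$ terms. Every qubit occurs in some
term, so $n\le(3t+1)(1+2^{5t})^t$.

Together with Eq.~(\ref{eq:upper}), this construction gives
$I=O(\epsilon^{\lceil k/3\rceil})$ for every $k\ge4$, by taking
$t=\lceil k/3\rceil-1$. For $k\le3$ an unencoded qubit does so. Therefore
\emph{the exponent in Eq.~(\ref{eq:lower}) is optimal for every $k$.}

\section{Reduction of the number of qubits}
\label{sec:size}

The above codes are very large when $t$ is large. We now show that much
smaller ones exist if we do not insist on stabilizer codes. \emph{For all
integers $1\le g\le t$, there is a code with a $t$-transparent Ising
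operator of order $k=3t+g$, on}
\begin{equation}
n=Rkq\ \mbox{qubits},\qquad R\equiv\lceil9t/g\rceil,\quad q\equiv(13R)^R .
\label{eq:size}
\end{equation}

We divide the qubits into $R$ groups, and each group into $k$ cells of $q$
qubits. A \emph{word} is a set that contains exactly one qubit from each
cell. We identify sets with bit strings. Put $\kappa\equiv k-t$ and
$N\equiv1+\sum_{j=0}^{2t}\binom nj$. In Appendix~\ref{app:words} we show
that there are words $b_1,\dots,b_N$ with the following property.
\begin{itemize}
\item[(P)] For every $a$, and every set $U$ of at most $t$ qubits outside
$b_a$, there is a group $\Gamma$ such that each $b_{a'}$ with $a'\ne a$
contains fewer than $\kappa$ qubits of $U\cup(b_a\cap\Gamma)$.
\end{itemize}
If two of these words differed in at most $t$ cells, they would share at
least $\kappa$ qubits in every group, contrary to (P). Hence their Hamming
distance exceeds $2t$.

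We obtain the code by the linear-dependence method of Refs.~\cite{KLV,MO}.
There are only $N-1$ operators $Z_S$ with $|S|\le2t$. Hence there are real
numbers $\mu_a$, not all zero, such that
\begin{equation}
\sum_a\mu_a\langle b_a|Z_S|b_a\rangle=0\qquad(|S|\le2t).
\label{eq:mu}
\end{equation}
The case $S=\emptyset$ gives $\sum_a\mu_a=0$. We normalize
$\sum_a|\mu_a|=2$ and define the orthonormal states
\begin{equation}
|\pm_L\rangle=\sum_{a:\,\pm\mu_a>0}\sqrt{|\mu_a|}\;|b_a\rangle .
\end{equation}
A Pauli operator of weight at most $2t$ that flips some bit has no matrix
elements in this code. One that flips no bit acts as a scalar, by
Eq.~(\ref{eq:mu}). Thus the distance is at least $2t+1$ \cite{KL}.

Let $\Omega$ be the set of strings within $t$ flips of some $b_a$. We show
that \emph{every} real function on $\Omega$ agrees with a polynomial of
degree at most $k$ in the bits $x_v$. Each $y\in\Omega$ is uniquely written
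as $y=(b_a\cup U)\setminus D$, where $U$ lies outside $b_a$, $D$ lies inside
$b_a$, and $|U|+|D|\le t$. Choose $\Gamma$ by (P). Since
$|b_a\cap\Gamma|=\kappa+t$, we can choose a set
$W\subseteq(b_a\cap\Gamma)\setminus D$ of $\kappa$ qubits. The polynomial
\begin{equation}
\phi_y(x)\equiv\prod_{v\in U\cup W}x_v\prod_{v\in D}(1-x_v)
\end{equation}
has degree at most $\kappa+t=k$, and $\phi_y(y)=1$.

Suppose that $\phi_y(y')\ne0$ for another string
$y'=(b_{a'}\cup U')\setminus D'$ in $\Omega$. If $a'=a$, then
$U'\supseteq U$ and $D'\supseteq D$. If $a'\ne a$, the $\kappa+|U|$ qubits
of $U\cup W$ all belong to $y'$, and fewer than $\kappa$ of them belong to
$b_{a'}$. Hence $|U'|>|U|$. In both cases $(|U'|,|D'|)$ comes strictly after
$(|U|,|D|)$ in lexicographic order. The matrix $\phi_y(y')$ is therefore
triangular with unit diagonal, and the $\phi_y$'s span all functions on
$\Omega$.

In particular, some polynomial of degree at most $k$ equals the sign of
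$\mu_a$ on all strings within $t$ flips of $b_a$, for every $a$ with
$\mu_a\neq0$. Substituting $x_v=(1-Z_v)/2$, we obtain a $k$-body Ising
operator that satisfies Eq.~(\ref{eq:transparent}) with $h=X$.

For $g=1$ this attains the optimal order $3t+1$ with $n=2^{O(t\log t)}$.
For $g=\lceil\delta t\rceil$, with $0<\delta\le1$ fixed, $R$ and $q$ are
bounded. Then $n\le C_\delta t$ with $C_\delta$ independent of $t$, and
Eq.~(\ref{eq:upper}) gives
\begin{equation}
I\le(eC_\delta\,\epsilon T)^{t+1},\qquad k=3t+\lceil\delta t\rceil .
\end{equation}
Hence, when $\epsilon T$ is below a constant threshold, the logical error
decreases exponentially with $t$, whatever the value of $\omega$.

\section{Arbitrariness of the parameters}
\label{sec:param}

It follows from Sec.~\ref{sec:noise} that $\omega$, the times of QEC and the
couplings in $H_S$ are arbitrary. When $H_S$ is of Ising type, known
single-qubit terms proportional to $Z_v$ are also harmless. They commute
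with $H$ and are removed in the rotating frame, as in Ref.~\cite{KS}.

The ratios of the couplings in $G$, on the other hand, must be set
correctly, and this is not peculiar to our constructions. Any
$t$-transparent $G$ satisfies Eqs.~(\ref{eq:c1}) and (\ref{eq:c2}) with
$M_j=V$, and hence the sum rule (\ref{eq:sum}). For $k=3t+1$ and $h=X$, the
choice $p(w)=\prod_{i=2t+2}^{3t+1}(w-i)$ gives
\begin{equation}
h_{2t+1}=\binom{3t+1}{t}X .
\end{equation}
For $t=1$, the three-body part must therefore act as $4X$ and the four-body
part as $-3X$, as they do in Eq.~(\ref{eq:ten}). For large $t$, the total
strength of the couplings must be exponentially larger than $\omega$ at the
optimal order.

Small errors in the ratios have a small effect. Let $c_S$ in
Eq.~(\ref{eq:G}) be changed by $\delta c_S$, and put
$\eta\equiv\sum_S|\delta c_S|$. The Rabi frequency is then multiplied by the
new value of $f(\emptyset)$, and $|f(F)-f(\emptyset)|\le2\eta$ for
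$|F|\le t$. Relative to the shifted oscillation, a history with at most $t$
errors acquires an extra rotation $e^{i\varphi X}$ with
$|\varphi|\le2\eta|\omega|T$. Its infidelity is $\sin^2\varphi$, and
$\varphi=0$ if no error occurs. Hence
\begin{equation}
I\le\frac{(n\epsilon T)^{t+1}}{(t+1)!}+4n\epsilon T\,(\eta\omega T)^2 .
\end{equation}

\section{Discussions and Conclusions}

The familiar codes cannot attain the order $3t+1$. As shown in
Appendix~\ref{app:even}, any stabilizer code whose generators all have even
weight needs $(4t+1)$-body interactions for transparency, and the Shor code
of distance $2t+1$ attains this value. For $t=1$, the five-qubit, Steane and
Shor codes thus all need five-body interactions. Our ten-qubit code escapes
because its stabilizer contains the weight-three operators $A_iA_{i+1}B_i$.

The results are not limited to the Rabi oscillation. Section~\ref{sec:lower}
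applies to any $h$ that is not a scalar. Conversely, let $h$ have
eigenvalues $\varepsilon_1,\dots,\varepsilon_d$. Take $d$ copies of one of
our codes, with operators $G_{[1]},\dots,G_{[d]}$. Encode the $a$th
eigenstate of $h$ by putting copy $a$ in $|-_L\rangle$ and all others in
$|+_L\rangle$. Then $\sum_a\varepsilon_a(1-G_{[a]})/2$ is $t$-transparent
and $(3t+1)$-body. The optimal order is therefore the same for every fixed
nonscalar logical Hamiltonian, on any number of logical qubits.

Some limitations should be noted. Our Hamiltonians are engineered. We have
not derived them from a microscopic model or required geometric locality,
and they do not accommodate the two-body terms outside the stabilizer that
are treated approximately in Ref.~\cite{KS}. The lower bound concerns a
fixed protocol and a continuous range of $\omega$. It does not exclude gates
with special angles, or protocols whose number of corrections diverges as
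$\epsilon\to0$. In this respect it is like the Eastin-Knill theorem
\cite{EK}, which forbids continuous transversal gates. Faults in the QEC
operations, which are considered for restricted noise in Ref.~\cite{Conlon},
are outside our model. It also remains open whether the order $3t+1$ can be
attained with polynomially many qubits, or for two noncommuting logical
Hamiltonians on the same code.

In conclusion, we have shown that a logical Rabi oscillation can be
protected exactly against $t$ errors, at all times and with no intermediate
corrections, by static $(3t+1)$-body Ising interactions
(Secs.~\ref{sec:noise} and \ref{sec:css}). For one error, ten qubits and
four-body interactions suffice (Sec.~\ref{sec:ten}). No lower order is
possible, even with noiseless ancillas and any finite error-correction
sequence, so the optimal logical error of a $k$-body drive is of order
$\epsilon^{\lceil k/3\rceil}$ (Sec.~\ref{sec:lower}). The optimal order can
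be approached within any constant factor larger than one by codes whose
length is linear in $t$ (Sec.~\ref{sec:size}).

\appendix

\section{Sum rule for the weights of the interactions}
\label{app:sum}

We derive Eq.~(\ref{eq:sum}) from Eq.~(\ref{eq:c2}). The argument is a form
of the symmetrization method of Minsky and Papert \cite{MP}.

For an operator $O$, define
\begin{equation}
\Delta_v[O]\equiv O-\frac14\sum_{\alpha=0}^3
\sigma_\alpha^{(v)}O\,\sigma_\alpha^{(v)},
\end{equation}
where $\sigma_0$ is the identity. This map keeps the Pauli terms that act on
qubit $v$ and removes the others. For a set $Q$ with $1\le|Q|\le t$, the
operator $G_{\supseteq Q}\equiv(\prod_{v\in Q}\Delta_v)[G]$ is thus the sum
of the terms of $G$ whose support contains $Q$.

Expanding the product gives $G_{\supseteq Q}=\sum_E\beta_EEGE$, where $E$
runs over the Pauli operators on $Q$. Since $\Delta_v[1]=0$, we have
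$\sum_E\beta_E=0$. Hence $G_{\supseteq Q}=\sum_E\beta_E(EGE-G)$, and
$M_j^\dagger G_{\supseteq Q}M_j$ is a scalar by Eq.~(\ref{eq:c2}).

We sum over all $Q$ of size $m$. A term of weight $w$ is counted $\binom wm$
times, so
\begin{equation}
\sum_w\binom wm h_w=0\qquad(m=1,\dots,t).
\end{equation}
These $\binom wm$ span the polynomials in $w$ of degree at most $t$ that
vanish at $w=0$. Applying this to $p(w)-p(0)$ gives Eq.~(\ref{eq:sum}).

\section{Existence of words with property (P)}
\label{app:words}

We choose the $N$ words independently and uniformly at random. Since
$k\le4t$, we have $n\le4tRq$. The inequality
$\sum_{j\le m}\binom nj\le(en/m)^m$ then gives $N\le(8Rq)^{2t}$. It also
shows that there are at most $(11Rq)^t$ sets $U$.

Fix $a$, condition on $b_a$, and fix $U$. Say that $b_{a'}$ ($a'\ne a$)
\emph{spoils} the group $\Gamma$ if it contains at least $\kappa$ qubits of
$U\cup(b_a\cap\Gamma)$.

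Suppose that one word spoils $m\ge1$ given groups, and that it contains
$z\le t$ qubits of $U$. It then contains at least $\kappa-z$ qubits of $b_a$
in each of these groups. In total it contains at least
\begin{equation}
z+m(\kappa-z)=\kappa+(m-1)(\kappa-z)\ge2t+mg
\end{equation}
qubits of a fixed set of size at most $t+mk\le5tm$. A random word contains a
given set of $j$ qubits with probability at most $q^{-j}$. Hence the
probability that a given word spoils these groups is at most
$2^{5tm}q^{-2t-mg}$. Summed over $a'$, this is at most
\begin{equation}
N\,2^{5tm}q^{-2t-mg}\le\bigl[(8R)^{2t}2^{5t}q^{-g}\bigr]^m .
\end{equation}

If (P) fails for $(a,U)$, every group is spoiled. We choose one spoiling
index for each group, and partition the groups according to this index.
There are at most $R^R$ partitions. Different parts have different indices,
and the corresponding words are independent. The probability of failure is
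therefore at most
\begin{equation}
\bigl[R(8R)^{2t}2^{5t}q^{-g}\bigr]^R
\le\bigl[(13R)^{3t}q^{-g}\bigr]^R
\le q^{-2gR/3}\le q^{-6t}.
\end{equation}
Here we have used $gR\ge9t$, which also gives $q^g\ge(13R)^{9t}$.

Finally, the number of pairs $(a,U)$ is at most $(11Rq)^{3t}$. This is less
than $q^{6t}$, because $11R<q$. The total probability of failure is thus
less than one, and words with property (P) exist.

\section{Even stabilizer codes need $(4t+1)$-body interactions}
\label{app:even}

Weights add modulo 2 when commuting Pauli operators are multiplied. Suppose
that all generators of a stabilizer have even weight. Then all physical
Pauli operators that represent a given logical Pauli operator have weights
of the same parity.

Let $G$ be $t$-transparent and $k$-body, with $k\le4t$. Consider the
component of Eq.~(\ref{eq:sum}), with $M_j=V$, along any nontrivial logical
Pauli operator. Only weights of one parity between $2t+1$ and $4t$
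contribute, and there are $t$ of them. Choose $p$ with these $t$ roots.
Since $p(0)\ne0$, this component of $h$ vanishes. Hence $h$ is a scalar.

We next show that the Shor code attains $4t+1$. It has $2t+1$ blocks of
$2t+1$ qubits. Every qubit of block $b$ carries the form $u_b$, and
$\lambda=\sum_bu_b$, so condition (A) holds. Let $J_b$ be the sum of the
$Z_v$'s in block $b$. After $e_b\le t$ flips in this block, it has the value
$(-1)^{u_b}(2t+1-2e_b)$. Put $y_i\equiv(2t+1-2i)^2$. By Newton
interpolation, there are numbers $d_0,\dots,d_t$ such that
\begin{equation}
\frac1{\sqrt y}=\sum_{m=0}^td_m\prod_{i<m}(y-y_i)
\qquad\mbox{for }y=y_0,\dots,y_t .
\end{equation}
We define
\begin{equation}
G\equiv\sum_{m_1+\dots+m_{2t+1}\le t}\ \prod_b
\Bigl[d_{m_b}J_b\prod_{i<m_b}(J_b^2-y_i)\Bigr].
\end{equation}
This operator is $(4t+1)$-body. It is odd in each block, so it has the form
(\ref{eq:G}).

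Suppose that $\sum_be_b\le t$. Every term with some $m_b>e_b$ vanishes, so
we may extend the sum to all $0\le m_b\le t$. It then factorizes into
$\prod_bJ_b/|J_b|=(-1)^{\lambda(u)}$. Thus condition (B) holds, and $G$ is
$t$-transparent on $(2t+1)^2$ qubits.

\begin{thebibliography}{99}
\bibitem{Shor} P. W. Shor, Phys. Rev. A {\bf 52}, R2493 (1995).
\bibitem{CSS} A. M. Steane, Phys. Rev. Lett. {\bf 77}, 793 (1996);
A. R. Calderbank and P. W. Shor, Phys. Rev. A {\bf 54}, 1098 (1996).
\bibitem{KL} E. Knill and R. Laflamme, Phys. Rev. A {\bf 55}, 900 (1997).
\bibitem{KS} N. Kokubun and A. Shimizu, \emph{Protected Rabi oscillation
induced by natural interactions among physical qubits}, arXiv:0708.3304.
\bibitem{Kessler} E. M. Kessler, I. Lovchinsky, A. O. Sushkov, and
M. D. Lukin, Phys. Rev. Lett. {\bf 112}, 150802 (2014).
\bibitem{Shettell} N. Shettell, W. J. Munro, D. Markham, and K. Nemoto,
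arXiv:2101.02823.
\bibitem{Zhou} S. Zhou, M. Zhang, J. Preskill, and L. Jiang,
Nat. Commun. {\bf 9}, 78 (2018).
\bibitem{Antu} S. B. Antu and S. Zhou, arXiv:2408.11101.
\bibitem{VWJ} O. Vy, X. Wang, and K. Jacobs, New J. Phys. {\bf 15}, 053002
(2013); arXiv:1210.8007.
\bibitem{Kapit} E. Kapit, Phys. Rev. Lett. {\bf 120}, 050503 (2018).
\bibitem{YMa} Y. Ma \emph{et al.}, Nat. Phys. {\bf 16}, 827 (2020).
\bibitem{WMa} W.-L. Ma \emph{et al.}, Phys. Rev. Lett. {\bf 125}, 110503
(2020).
\bibitem{Wetherbee} O. C. Wetherbee, S. Roy, B. Royer, and V. Fatemi,
arXiv:2412.08870.
\bibitem{Bradshaw} Z. P. Bradshaw, arXiv:2610.05189.
\bibitem{Rains} E. M. Rains, IEEE Trans. Inf. Theory {\bf 45}, 2361 (1999).
\bibitem{KLV} E. Knill, R. Laflamme, and L. Viola, Phys. Rev. Lett.
{\bf 84}, 2525 (2000).
\bibitem{MO} R. Movassagh and Y. Ouyang, arXiv:2012.01453.
\bibitem{EK} B. Eastin and E. Knill, Phys. Rev. Lett. {\bf 102}, 110502
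(2009).
\bibitem{Conlon} L. O. Conlon, Y.-X. Wang, E. Abbasgholinejad, V. V. Albert,
M. J. Gullans, and A. V. Gorshkov, arXiv:2608.00171.
\bibitem{MP} M. Minsky and S. Papert, \emph{Perceptrons} (MIT Press,
Cambridge, MA, 1969).
\end{thebibliography}

\end{document}
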